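\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{thmm}{Main Theorem}
\newtheorem*{ques}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\sep}{\mathrm{sep}}

\title{Small values of polynomials at the torsion points of a Drinfeld module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
Let $\phi$ be a Drinfeld module of any rank over a finite extension of $\F_q(T)$, and let $P$ be a polynomial with algebraic coefficients in any number of variables. We prove that for $|N|$ large, every nonzero value of $P$ at a tuple $\xi$ of $N$-torsion points satisfies
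$$|P(\xi)|\geqslant |N|^{-(\log\log|N|)^{C}}$$
at the infinite place. Up to the power of $\log\log|N|$, this answers the Drinfeld module analogue of Myerson's question on small sums of roots of unity.

\section{Introduction}

In \cite{TV96}, Tate and Voloch showed that a sum of roots of unity cannot be $p$-adically very small unless it is zero.

\begin{theorem}[\cite{TV96}]
Given $a_1,\dots,a_k\in\mathbb{C}_p$, there is $\varepsilon>0$ such that for all roots of unity $\zeta_1,\dots,\zeta_k$, the sum $\sum a_i\zeta_i$ either vanishes or has $p$-adic absolute value at least $\varepsilon$.
\end{theorem}

At the archimedean place the roots of unity accumulate, so a lower bound must depend on their order. This leads to a question of Myerson \cite{Mye86}:

\begin{ques}
For fixed $k$, how small can a nonzero sum of $k$ complex $N$-th roots of unity be?
\end{ques}

Taking the norm gives the lower bound $k^{-N}$, whereas one expects $N^{-C(k)}$. For general $k$, not even a bound $\exp(-o(N))$ is known for all primes $N$. Habegger \cite{Hab18} and Cheng \cite{Che26} obtain much better bounds outside sparse exceptional sets. Small values are also the obstacle to averaging $\log|P|$ over torsion points of $\mathbb{G}_m^g$. Dimitrov and Habegger \cite{DH24} evaluate such averages for essentially atoral $P$, and they conjecture the same result for every $P$.

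Let $A=\F_q[T]$ and $F=\F_q(T)$, and let $\phi$ be a Drinfeld $A$-module of generic characteristic over a finite extension of $F$. Its torsion points take the place of the roots of unity. Scanlon \cite{Sca02} described the exact polynomial relations among them. Ghioca proved that they equidistribute at the infinite place \cite{Ghi06} and obtained results of Tate--Voloch type \cite{Ghi07}. In one variable, the analogue of Myerson's question is answered by Bosser's estimate for linear forms in Drinfeld logarithms:

\begin{theorem}[\cite{Bos99}, see \cite{GT08}]
Let $\beta$ be algebraic over $F$. There is a constant $C$ such that $\log_q|\xi-\beta|\geqslant -C\deg N\,\log\deg N$ whenever $\deg N\geqslant 2$ and $\beta\neq\xi\in\phi[N]$.
\end{theorem}

For a general polynomial in two or more variables, the only bound we know of in the literature is Liouville's inequality. It gives $\log_q|P(\xi)|\geqslant -|N|^{C}$, which is exponential in $\deg N$. We prove a bound that is almost linear in $\deg N$, for every $q$, every rank and any number of variables. It is also uniform in the polynomial.

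\begin{thmm}
Let $\phi$ be a Drinfeld $A$-module of generic characteristic over a finite extension $K\subset\C$ of $F$. Let $g\geqslant1$, and let $\gamma=(\gamma_1,\dots,\gamma_e)$ be a tuple of elements of $\C$ algebraic over $F$. There is a constant $C=C(\phi,g,\gamma)$ with the following property.

Let $0\neq N\in A$ and $\xi\in\phi[N]^g$. Let $P\in A[X_1,\dots,X_{g+e}]$ have total degree at most $d$, where $d\geqslant 1$, and coefficients of degree at most $h$. Put $b=\max\{\deg N,h,2\}$. If $P(\xi,\gamma)\neq0$, then
$$\log_q|P(\xi,\gamma)|\geqslant -C\,b\,(d+\log b)^{C}.$$
\end{thmm}

The tuple $\gamma$ allows for algebraic coefficients, and for fixed $P$ we obtain the inequality in the abstract. There are $N$-torsion points of absolute value comparable to $|N|^{-1}$, so only the power of $\log\log|N|$ is open to improvement. Our method does not remove it, and we do not prove a bound of the exact shape $|N|^{-C}$. As an application, Corollary \ref{cor:average} compares the average of $\log|P|$ over a finite group of torsion points with the Mahler measure of $P$, with no condition on the zero set of $P$.

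Let us explain why the one-variable argument does not extend. If $P(\xi)$ is very small, we can move the last coordinate of $\xi$ slightly so as to reach an algebraic zero of $P$. But the degree of this zero is in general a power of $|N|$, and at such a point linear forms in logarithms do no better than Liouville's inequality.

We therefore move $\xi$ to a \emph{transcendental} point. This is a generic point of a variety of small degree, say of dimension $s$, which passes extremely close to $\xi$. Suppose that $s+1$ coordinates of the new point are linearly independent over the endomorphism ring. The Galois action on their division points then has open image, by a theorem of Pink \cite{Pin16}. This makes their generating functions algebraically independent. On the other hand, the logarithms of the coordinates of $\xi$ are rational combinations of periods, which imposes $s+1$ relations on the values of these functions. We will show that specialization can account for only $s$ relations. It follows that the variety has a torsion point very close to $\xi$, and this point must be $\xi$ itself.

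The comparison between functions and their values belongs to Mahler's method; see \cite{Nis96} and \cite{AF23}, and \cite{Amo91} for values at a transcendental point. Denis \cite{Den06} applied that method to Carlitz logarithms, and Estienne \cite{Est26} extended his approach. The generating functions are due to Anderson \cite{And86}. Pellarin \cite{Pel08} and Chang--Papanikolas \cite{CP12} used them to study algebraic independence of periods and of logarithms of algebraic points.

Section 3 proves the algebraic independence of the functions, and section 4 constructs the generic point. In section 5 we bound the valuations of auxiliary functions and of their values. Section 6 contains the dimension count, the proof of the main theorem, and the application.

\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
\item $A=\F_q[T]$, $F=\F_q(T)$, $F_\infty=\F_q((1/T))$
\item $\C=$ the completion of an algebraic closure of $F_\infty$
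\item $v=$ the valuation of $\C$ with $v(T)=-1$, and $|y|=q^{-v(y)}$
\item $\bar F=$ the algebraic closure of $F$ in $\C$
\item $\TT=$ the ring of series $f=\sum f_nt^n\in\C[[t]]$ with $f_n\to0$
\item $v(f)=\min_n v(f_n)$ for $f\in\TT$; this is a valuation on $\TT$
\item $f^{(j)}=\sum f_n^{q^j}t^n$, so that $v(f^{(j)})=q^jv(f)$
\item $c=$ a constant $\geqslant1$ depending only on $\phi$, $g$ and $\gamma$, not necessarily the same at each occurrence
\end{itemize}

\subsection{Drinfeld modules and the exponential}

We refer to \cite[Chapter 4]{Gos96} for the facts in this subsection. Write
$$\phi_T=T+\kappa_1\tau+\cdots+\kappa_r\tau^r,\qquad \kappa_r\neq0.$$
The ring $\cO$ of endomorphisms of $\phi$ over $\C$ is a commutative domain. After a finite extension of $K$, we assume that $K$ contains the entries of $\gamma$ and the coefficients of all endomorphisms. After lengthening $\gamma$, we also assume that $\kappa_1,\dots,\kappa_r$ and $\kappa_r^{-1}$ are entries of $\gamma$.

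The \textbf{exponential} of $\phi$ is the entire function $\exp(z)=\sum_{n\geqslant0}\alpha_nz^{q^n}$, with $\alpha_0=1$ and $\alpha_n\in K$, such that $\exp(az)=\phi_a(\exp(z))$ for all $a\in A$. Its kernel is a lattice with an $A$-basis $\lambda_1,\dots,\lambda_r$. The field
$$K_\infty=KF_\infty(\lambda_1,\dots,\lambda_r)$$
is finite over $F_\infty$, so $v(K_\infty^*)=e_0^{-1}\mathbb{Z}$ for some integer $e_0\geqslant1$. We fix an integer $c_0\geqslant1$ such that $\exp$ maps the disc $\{v\geqslant c_0\}$ isometrically onto itself.

Every element of $\phi[N]$ has the form $\exp(z)$ with
\begin{equation}\label{eq:log}
z=\sum_{l=1}^r\rho_l\lambda_l,\qquad N\rho_l\in A,\qquad \deg(N\rho_l)<\deg N.
\end{equation}
These elements $z$, and hence all torsion points, lie in a bounded subset of $K_\infty$.

\subsection{Galois action on torsion and division points}

We need two results that rest on the open image theorem of Pink and R\"utsche \cite{PR09}. A \textbf{$T$-division tower} of $y$ is a sequence $(y_n)_{n\geqslant0}$ with $\phi_T(y_0)=y$ and $\phi_T(y_{n+1})=y_n$. The towers of $0$ form the $T$-adic Tate module of $\phi$.

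\begin{prop}[Pink {\cite[\S\S5--6]{Pin16}}]\label{prop:pink}
Let $L$ be a finitely generated extension of $K$, and let $(y_i)_{i\in I}$ be a finite family in $L$ which is linearly independent over $\cO$. Choose a $T$-division tower $(y_{i,n})_n$ of each $y_i$. Then the homomorphism
$$\pi\longmapsto\big((\pi(y_{i,n})-y_{i,n})_n\big)_{i\in I}$$
from $\Gal(L^{\sep}/L(\phi_{\tor}))$ to the $I$-th power of the $T$-adic Tate module has open image.
\end{prop}

Pink proves openness in the adelic Tate module, and we have projected his result to the component at $T$. The next statement is a weak form of the main theorem of \cite{Bre10}.

\begin{prop}[Breuer \cite{Bre10}]\label{prop:breuer}
A finite extension $L$ of $K$ contains at most $c\,[L:K]^2$ torsion points of $\phi$.
\end{prop}

\subsection{Anderson generating functions}

The \textbf{generating function} of $z\in\C$ is
\begin{equation}\label{eq:agf}
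G_z(t)=\sum_{n\geqslant0}\exp\Big(\frac{z}{T^{n+1}}\Big)t^n=\sum_{n\geqslant0}\frac{\alpha_nz^{q^n}}{T^{q^n}-t}\ \in\TT .
\end{equation}
It is additive in $z$, and $v(G_z)\geqslant v(z)$ if $v(z)\geqslant c_0$. Applying $\phi_T$ to its coefficients gives
\begin{equation}\label{eq:funct}
\sum_{j=1}^r\kappa_jG_z^{(j)}=(t-T)G_z+\exp(z).
\end{equation}
For $j\geqslant1$ the series $G_z^{(j)}$ converges for $|t|<|T|^q$. By \eqref{eq:agf}, the function $(t-T)G_z$ takes the value $-z$ at $t=T$. Hence
\begin{equation}\label{eq:value}
\sum_{j=1}^r\kappa_jG_z^{(j)}(T)=\exp(z)-z.
\end{equation}

To remove the poles of these functions we use
$$\Pi(t)=\prod_{i\geqslant1}\big(1-t/T^{q^i}\big).$$
We have $v(\Pi)=0$, and $v(\Pi^{(\ell)}(T))=0$ for all $\ell\geqslant0$.

\begin{lem}\label{lem:growth}
Let $z$ range over a bounded set depending only on $\phi$, and let $1\leqslant j\leqslant r$. Then $v(G_z^{(j)})\geqslant-c$ and $v(G_z^{(j)}(T))\geqslant-c$. Moreover, the coefficients of $t^n$ in $\Pi$ and in $\Pi G_z^{(j)}$ have valuation at least $2^n-c$.
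\end{lem}

\begin{proof}
By \eqref{eq:agf},
$$G_z^{(j)}=\sum_{i\geqslant0}\frac{\beta_i}{1-t/T^{q^{i+j}}},\qquad \beta_i=\big(\alpha_i(z/T)^{q^i}\big)^{q^j}.$$
Since $\exp$ is entire, we have $\beta_i\to0$ and $v(\beta_i)\geqslant-c$ uniformly in $z$. This gives the first two estimates. In $\Pi$, or in $\Pi$ with one factor omitted, the coefficient of $t^n$ has valuation at least $q+q^2+\cdots+q^n\geqslant2^n-1$. This gives the last estimate.
\end{proof}

\section{Algebraic independence of the generating functions}

For $1\leqslant l,j\leqslant r$ put $w_{l,j}=G_{\lambda_l}^{(j)}(T)$. Fix a set $\cW$ of pairs $(l,j)$ such that the corresponding numbers $w_{l,j}$ form a transcendence basis over $F$ of the field generated by all the $w_{l,j}$. We will not need to know the cardinality of $\cW$.

\begin{prop}\label{prop:indep}
Let $(z_i)_{i\in I}$ be a finite family in $\C$, and suppose that the elements $y_i=\exp(z_i)$ are linearly independent over $\cO$. Let $S\subseteq I$ be such that the $y_i$ with $i\in S$ are algebraically independent over $\bar F$. Then the elements
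$$t,\qquad T,\qquad y_i\ \ (i\in S),\qquad G_{\lambda_l}^{(j)}\ \ ((l,j)\in\cW),\qquad G_{z_i}^{(j)}\ \ (i\in I,\ 1\leqslant j\leqslant r)$$
of $\TT$ are algebraically independent over $\F_q$.
\end{prop}

\begin{proof}
First, the functions $G_{\lambda_l}^{(j)}$ with $(l,j)\in\cW$ are algebraically independent over $F(t)$. Indeed, a relation can be normalized so that its coefficients lie in $F[t]$ and are not all divisible by $t-T$. Evaluating it at $t=T$ would contradict the choice of $\cW$.

These functions lie in $\bar F[[t]]$, because their coefficients are powers of torsion points. Comparing coefficients of powers of $t$ shows that the monomials in $(y_i)_{i\in S}$ are linearly independent over $\bar F[[t]]$. Thus the first four groups of elements are algebraically independent over $\F_q$.

Let $L=K(y_i:i\in I)$ and $M=L(\phi_{\tor})$. The first four groups lie in $M((t))$, so it remains to show that the $G_{z_i}^{(j)}$ are algebraically independent over $M((t))$.

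Identify a tower with its generating series. Then the $T$-adic Tate module becomes the free $\F_q[[t]]$-module with basis $G_{\lambda_1},\dots,G_{\lambda_r}$, and $G_{z_i}\in L^{\sep}[[t]]$ is a tower of $y_i$. Let $\pi\in\Gal(L^{\sep}/M)$ act on coefficients. This action commutes with twisting, so
$$\pi\big(G_{z_i}^{(j)}\big)=G_{z_i}^{(j)}+\sum_{l=1}^ru_{i,l}\,G_{\lambda_l}^{(j)}$$
with $u_{i,l}\in\F_q[[t]]$ independent of $j$. By Proposition \ref{prop:pink}, the tuples $(u_{i,l})$ that occur form an open subgroup of $\F_q[[t]]^{r|I|}$. Such a subgroup contains a product of infinite sets, so it is Zariski dense.

The matrix $(G_{\lambda_l}^{(j)})_{1\leqslant l,j\leqslant r}$ is invertible, because at $t=0$ its determinant is the $q$-th power of the Moore determinant of a basis of $\phi[T]$. Therefore the Galois orbit of the tuple $(G_{z_i}^{(j)})_{i,j}$ is Zariski dense in affine space over $L^{\sep}((t))$. A polynomial over $M((t))$ that vanishes at this tuple vanishes on its orbit, and hence is zero.
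\end{proof}

\section{Approximation by a generic point}

For the rest of the proof we fix $N$, $\xi$, $P$, $d$ and $b$ as in the main theorem. We put $k=g+e$ and $x=(x_1,\dots,x_k)=(\xi,\gamma)$. For a set $S$ of indices, $X_S$ denotes the variables $X_i$ with $i\in S$, and similarly for $x_S$.

\subsection{Sizes and parameters}

A polynomial with coefficients in $A$ or $A[t]$ has \textbf{size at most $B$} if its degree in $T$ is at most $bB$ and its total degree in the variables other than $T$ and $t$ is at most $B$. Sizes add under multiplication. If $R$ has size at most $B$, and $y,y'$ are tuples in $\TT$ whose entries have valuation at least $-c$, then
\begin{equation}\label{eq:basic}
v(R(y))\geqslant-cbB,\qquad v(R(y)-R(y'))\geqslant\min_iv(y_i-y_i')-cbB.
\end{equation}

We use two large integers $\nu$ and $\Delta_0$, which depend only on $\phi$, $g$ and $\gamma$. None of the finitely many constants $c$ in the proof depends on them. We first choose $\nu\geqslant 2$ larger than all these constants. We then choose $\Delta_0$ larger than all of them and than $c_0$, and such that
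$$16\,\Delta^{(2g+4)\nu^{g+1}}\leqslant2^\Delta\qquad\text{for all }\Delta\geqslant\Delta_0.$$
Put $\Delta=\max\{d,\lceil\log_2b\rceil,\Delta_0\}$, and for $0\leqslant j\leqslant g+1$ define
$$\delta_j=\Delta^{\nu^j},\qquad \omega=\delta_{g+1},\qquad m_j=b\,\omega^{2(g+2-j)}.$$

We call a subset $S\subseteq\{1,\dots,g\}$ \textbf{$j$-free} if $v(R(x))<m_j$ for every nonzero $R\in A[X_S]$ of size at most $\delta_j$. The empty set is $j$-free. Since the $\delta_j$ increase and the $m_j$ decrease, a $(j+1)$-free set is $j$-free. So if $s_j$ is the largest cardinality of a $j$-free set, then
$$g\geqslant s_0\geqslant s_1\geqslant\cdots\geqslant s_{g+1}\geqslant0.$$
Hence there is $j_0\leqslant g$ with $s_{j_0}=s_{j_0+1}$. We fix a $(j_0+1)$-free set $S$ of cardinality $s=s_{j_0}$, and we write
$$\delta=\delta_{j_0},\qquad m=m_{j_0+1}.$$
Thus $\delta_{j_0+1}=\delta^\nu$ and $m_{j_0}=\omega^2m$. The following inequalities will be used throughout:
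\begin{equation}\label{eq:param}
c<\delta,\qquad \delta^c<\delta^\nu\leqslant\omega,\qquad b\,\omega^2\leqslant m,\qquad 16m\leqslant4^\delta .
\end{equation}

\subsection{Construction of the generic point}

Let $i\leqslant g$ with $i\notin S$. The set $S\cup\{i\}$ is not $j_0$-free, so there is a nonzero $Q_i\in A[X_S,X_i]$ of size at most $\delta$ with
$$v(Q_i(x))\geqslant\omega^2m.$$
Since $S$ is $j_0$-free, $Q_i$ has positive degree in $X_i$. For $i>g$, let $Q_i\in A[X_i]$ be the minimal polynomial of $x_i$ over $F$ with denominators cleared. This also has size at most $\delta$.

For $i\notin S$, let $a_i\in A[X_S]$ be the leading coefficient of $Q_i$ as a polynomial in $X_i$, and put $a=\prod_{i\notin S}a_i$. Since $S$ is $(j_0+1)$-free, we have $v(a_i(x))<m$. In particular $a(x)\neq0$.

\begin{prop}\label{prop:generic}
There are common zeros $x',x''\in\C^k$ of the polynomials $Q_i$, $i\notin S$, whose last $e$ coordinates are $\gamma$, with the following properties.
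\begin{enumerate}
\item[(i)] $v(x_i'-x_i)\geqslant\omega m$ and $v(x_i''-x_i)\geqslant\omega m$ for all $i$.
\item[(ii)] $x''_S=x_S$, while the entries of $x'_S$ are algebraically independent over $\bar F$.
\item[(iii)] $v(R(x'))<m$ for every nonzero $R\in A[X_S]$ of size at most $\delta^\nu$.
\item[(iv)] Every polynomial over $\bar F$ that vanishes at $x'$ also vanishes at $x''$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $x_i''=x_i$ if $i\in S$ or $i>g$. For any other $i$, the polynomial $Q_i(x_S,X_i)$ has at most $\delta$ roots, and its leading coefficient has valuation less than $m$. Factoring it, we find a root $x_i''$ with
$$v(x_i''-x_i)\geqslant(\omega^2-1)m/\delta\geqslant\omega m.$$

We can choose $x_S'$ algebraically independent over $\bar F$ and arbitrarily close to $x_S$. By continuity of roots, it extends to a common zero $x'$ of the $Q_i$ which is arbitrarily close to $x''$ and has the same last $e$ coordinates. Then (i) and (ii) hold. So does (iii), since it concerns only finitely many polynomials and holds for $x$ in place of $x'$.

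For (iv), let $Y$ be the variety over $\bar F$ defined by $a\neq0$ and $Q_i=0$ for $i\notin S$. Its projection to the coordinates in $S$ has finite fibres, so $\dim Y\leqslant s$. If $x'$ is close enough to $x''$, it lies in $Y$ and avoids every irreducible component that does not contain $x''$. Hence $x'$ lies on a component through $x''$. It is a generic point of that component, because $\bar F(x')$ has transcendence degree $s$ over $\bar F$.
\end{proof}

\subsection{A Liouville inequality at the generic point}

\begin{lem}\label{lem:division}
Let $B\geqslant1$ be an integer. Let $R$ be a polynomial over $A$ of size at most $B$, in $X_1,\dots,X_k$ and possibly further variables. Modulo the $Q_i$, the polynomial $a^BR$ is congruent to a polynomial $R^*$ of size at most $c\delta B$ with
$$\deg_{X_i}R^*<\deg_{X_i}Q_i\leqslant\delta\qquad\text{for all }i\notin S.$$
The degree in the further variables does not increase.
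\end{lem}

\begin{proof}
Divide $a_i^BR$ by $Q_i$ with respect to $X_i$. This involves $B$ multiplications by coefficients of $Q_i$, so it increases the size by at most $\delta B$. It does not increase the degree in any variable other than $T$ and $X_S$. Do this for each $i\notin S$ in turn.
\end{proof}

\begin{lem}\label{lem:liouville}
There is a constant $c_1$, depending only on $\phi$, $g$ and $\gamma$, with the following property. If $R\in A[X_1,\dots,X_k]$ has size at most an integer $B$ with $1\leqslant B\leqslant\delta^{\nu-c_1}$, and $R(x')\neq0$, then $v(R(x'))\leqslant2m$.
\end{lem}

\begin{proof}
Let $\mu_1=1,\mu_2,\dots,\mu_J$ be the monomials in the $X_i$, $i\notin S$, whose degree in each $X_i$ is less than $\deg_{X_i}Q_i$. Then $J\leqslant\delta^k$. Put
$$y=a(x')^{B+k\delta}R(x')\neq0.$$
Applying Lemma \ref{lem:division} to each $R\mu_j$, we obtain a $J\times J$ matrix over $A[X_S]$ with entries of size at most $\delta^cB$. Its value at $x'$ has the eigenvector $(\mu_j(x'))_j$ with eigenvalue $y$. Its characteristic polynomial therefore gives an equation
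$$y^J+R_1(x')y^{J-1}+\cdots+R_J(x')=0,$$
where each $R_j\in A[X_S]$ has size at most $\delta^cB$.

Since $y\neq0$, there is a largest $l\geqslant1$ with $R_l\neq0$. Dividing the equation by $y^{J-l}$, we get
$$R_l(x')=-y\big(y^{l-1}+R_1(x')y^{l-2}+\cdots+R_{l-1}(x')\big)=R(x')R'(x')$$
for a polynomial $R'$ of size at most $\delta^cB$. If $c_1$ is large enough, then Proposition \ref{prop:generic}(iii) applies to $R_l$, and \eqref{eq:basic} gives $v(R'(x'))\geqslant-b\delta^\nu\geqslant-m$. Hence $v(R(x'))\leqslant2m$.
\end{proof}

By our choice of $\nu$, the lemma applies to every polynomial of size at most $\delta^c$ that occurs below.

\section{Valuations of the auxiliary functions}

In this section, $I$ is a set with $S\subseteq I\subseteq\{1,\dots,g\}$ such that the $x_i'$ with $i\in I$ are linearly independent over $\cO$.

\subsection{The space of auxiliary polynomials}

For $i\in I$, write $x_i=\exp(z_i)$ with $z_i=\sum_l\rho_{i,l}\lambda_l$ as in \eqref{eq:log}. Since $\exp$ is an isometry near $0$, there is $z_i'$ with $\exp(z_i')=x_i'$ and $v(z_i'-z_i)\geqslant\omega m$. Then
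\begin{equation}\label{eq:close}
v\big(G_{z_i'}^{(j)}-G_{z_i}^{(j)}\big)\geqslant\omega m\qquad\text{for all }j\geqslant0.
\end{equation}

Introduce variables $W_{l,j}$ and $Z_{i,j}$ for $1\leqslant l,j\leqslant r$ and $i\in I$. For $E\in A[t][X,W,Z]$, let $E_x\in\TT$ be the result of the substitution
$$X=x,\qquad W_{l,j}=G_{\lambda_l}^{(j)},\qquad Z_{i,j}=G_{z_i}^{(j)}.$$
Define $E_{x'}$ in the same way, using $x'$ and the $z_i'$. The series $E_x$ has coefficients in $K_\infty$.

Recall that $\kappa_1,\dots,\kappa_r,\kappa_r^{-1}$ are coordinates of both $x$ and $x'$. Inside a polynomial, these symbols will stand for the corresponding variables $X_i$. Let $\sigma$ be the $\F_q[t]$-algebra endomorphism of $A[t][X,W,Z]$ given by $\sigma(T)=T^q$, $\sigma(X_i)=X_i^q$, and
$$\sigma(Z_{i,j})=Z_{i,j+1}\quad(j<r),\qquad
\sigma(Z_{i,r})=(\kappa_r^{-1})^q\Big((t-T^q)Z_{i,1}+X_i^q-\sum_{j=1}^{r-1}\kappa_j^qZ_{i,j+1}\Big).$$
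On the $W_{l,j}$ it is given by the same formulas without the term $X_i^q$. The twist of \eqref{eq:funct} shows that
$$(\sigma E)_x=E_x^{(1)},\qquad(\sigma E)_{x'}=E_{x'}^{(1)}.$$

\begin{lem}\label{lem:twist}
If $E$ has size at most $B$, then $\sigma^\ell E$ has size at most $6q^\ell B$. Its degree in $(W,Z)$ is at most $B$, and its degree in $t$ is at most $\deg_tE+\ell B$.
\end{lem}

\begin{proof}
The map $\sigma$ does not increase the degree in $(W,Z)$. If that degree is at most $B$, then $\deg_t\sigma E\leqslant\deg_tE+B$, and
$$\deg_T\sigma E+2B\leqslant q(\deg_TE+2B),\qquad \deg_X\sigma E+4B\leqslant q(\deg_XE+4B).$$
The lemma follows by induction on $\ell$.
\end{proof}

Put
$$D=\delta^{3k},\qquad B_0=(g+r^2+rg)D,\qquad U=2\delta B_0.$$
Let $\cE$ be the $\F_q$-vector space spanned by the monomials in
$$t,\qquad T,\qquad X_i\ \ (i\in S),\qquad W_{l,j}\ \ ((l,j)\in\cW),\qquad Z_{i,j}\ \ (i\in I,\ 1\leqslant j\leqslant r)$$
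in which $t$ has exponent less than $U$, $T$ has exponent less than $bD$, and every other variable has exponent less than $D$. The elements of $\cE$ have size at most $B_0$, and
\begin{equation}\label{eq:dimE}
\dim_{\F_q}\cE=U\,b\,D^{\,s+1+|\cW|+r|I|}.
\end{equation}

\subsection{A zero estimate}

\begin{lem}\label{lem:zero}
Every nonzero $E\in\cE$ satisfies $v(E_x)\leqslant3m$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:indep} we have $E_{x'}\neq0$. We bound its valuation by means of an algebraic relation among its twists.

Let $n$ be the number of variables $W_{l,j}$ and $Z_{i,j}$. Put $J=((n+1)B_0)^n+1$, and let $\ell$ be the least integer with $q^\ell\geqslant J$. Consider the $J^{n+1}$ polynomials
$$E_\alpha=\prod_{j=0}^n(\sigma^{j\ell}E)^{\alpha_j},\qquad \alpha\in\{0,\dots,J-1\}^{n+1}.$$
By Lemma \ref{lem:twist}, they have size at most $\delta^c$ and degree less than $(n+1)JB_0$ in $(W,Z)$. So together they involve at most $((n+1)JB_0)^n<J^{n+1}$ monomials in $(W,Z)$.

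After the substitution $X=x'$, they are therefore linearly dependent over the domain $A[x'][t]$. By Cramer's rule, there is a nontrivial relation whose nonzero coefficients $u_\alpha$ are, up to sign, minors of their coefficient matrix. Each $u_\alpha$ is a polynomial in $t$ whose coefficients are values at $x'$ of polynomials of size at most $\delta^c$. Thus \eqref{eq:basic} and Lemma \ref{lem:liouville} give
$$-m\leqslant v(u_\alpha)\leqslant2m\qquad\text{whenever }u_\alpha\neq0.$$

Substituting the generating functions in the relation, we obtain
$$\sum_\alpha u_\alpha\prod_{j=0}^n\big(E_{x'}^{(j\ell)}\big)^{\alpha_j}=0.$$
Two nonzero terms of this sum must have equal valuation. The term of index $\alpha$ has valuation
$$v(u_\alpha)+v(E_{x'})\sum_{j=0}^n\alpha_jq^{j\ell},$$
and the integers $\sum_j\alpha_jq^{j\ell}$ are pairwise distinct because $\alpha_j<q^\ell$. Hence $v(E_{x'})\leqslant3m$.

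Finally, \eqref{eq:basic}, \eqref{eq:close} and Proposition \ref{prop:generic}(i) give $v(E_x-E_{x'})\geqslant\omega m-cbB_0>3m$. So $v(E_x)=v(E_{x'})\leqslant3m$.
\end{proof}

\subsection{Specialization at $t=T$}

From here on, $\ell$ denotes the least integer with $q^\ell\geqslant2e_0U$. In particular
\begin{equation}\label{eq:ell}
U\leqslant q^\ell\leqslant cU\leqslant\delta^c.
\end{equation}
The next lemma shows that $\ell$ twists are enough to prevent any cancellation at $t=T$.

\begin{lem}\label{lem:special}
Every nonzero $E\in\cE$ satisfies $v\big(E_x^{(\ell)}(T)\big)\leqslant3q^\ell m$.
\end{lem}

\begin{proof}
Write $f=\Pi^{B_0}E_x=\sum f_nt^n$. Then $f_n\in K_\infty$, and $v(f)=v(E_x)\leqslant3m$ by Lemma \ref{lem:zero}. Since $v(\Pi^{(\ell)}(T))=0$, it suffices to bound the valuation of
$$f^{(\ell)}(T)=\sum_{n\geqslant0}f_n^{q^\ell}T^n.$$
The $n$-th term has valuation $q^\ell\theta_n$, where $\theta_n=v(f_n)-n/q^\ell$. Some $\theta_n$ is at most $3m$, so it is enough to show that the minimum of the $\theta_n$ is attained exactly once.

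The series $f$ is a sum of terms of the form $t^i\,y\,H_1\cdots H_{B_0}$. Here $i<U$, $y\in K_\infty$ has valuation at least $-cbB_0$, and each factor $H_j$ is either $\Pi$ or the product of $\Pi$ with one of the twisted generating functions. In each contribution to the coefficient of $t^n$, some factor $H_j$ supplies a power of $t$ with exponent at least $(n-U)/B_0$. So Lemma \ref{lem:growth} gives
$$v(f_n)\geqslant2^{(n-U)/B_0}-cbB_0\geqslant2^{(n-U)/B_0}-m\qquad\text{for }n\geqslant U.$$
Suppose that $n\geqslant2U$, and put $u=(n-U)/B_0$. Then $u\geqslant2\delta$ and $n/q^\ell\leqslant n/(2U)\leqslant u$. By \eqref{eq:param},
$$\theta_n\geqslant2^u-u-m\geqslant\tfrac12\,4^\delta-m\geqslant7m.$$
Therefore the minimum is attained only at indices $n<2U$.

Let $n\neq n'$ be two indices less than $2U$ with $f_nf_{n'}\neq0$. Then $0<|n-n'|/q^\ell<1/e_0$ in the ordinary absolute value, whereas $v(f_n)-v(f_{n'})\in e_0^{-1}\mathbb{Z}$. Hence $\theta_n\neq\theta_{n'}$, and the minimum is attained exactly once.
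\end{proof}

\section{Lower bounds at torsion points}

\subsection{Linear relations at the generic point}

\begin{prop}\label{prop:dependent}
For every $i_0\in\{1,\dots,g\}\setminus S$, the elements $x_i'$ with $i\in S\cup\{i_0\}$ are linearly dependent over $\cO$.
\end{prop}

\begin{proof}
Suppose they are independent. Then section 5 applies with $I=S\cup\{i_0\}$, so that $|I|=s+1$. We will construct an injective $\F_q$-linear map from $\cE$ to a space of smaller dimension.

Apply \eqref{eq:value} to $z_i=\sum_l\rho_{i,l}\lambda_l$ and to each $\lambda_l$. This gives
\begin{equation}\label{eq:relation}
G_{z_i}^{(r)}(T)=\kappa_r^{-1}\Big(x_i+\sum_{l,j=1}^r\rho_{i,l}\,\kappa_j\,w_{l,j}-\sum_{j=1}^{r-1}\kappa_jG_{z_i}^{(j)}(T)\Big)\qquad(i\in I).
\end{equation}
Given $E\in\cE$, take $\sigma^\ell E$, put $t=T$, substitute
$$Z_{i,r}=\kappa_r^{-1}\Big(X_i+\sum_{l,j=1}^r\rho_{i,l}\,\kappa_j\,W_{l,j}-\sum_{j=1}^{r-1}\kappa_jZ_{i,j}\Big)\qquad(i\in I),$$
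and multiply by $N^{B_0}$. The result is a polynomial $\Theta(E)$ over $A$ in $X$, $W$ and the $Z_{i,j}$ with $j<r$. It depends $\F_q$-linearly on $E$. By Lemma \ref{lem:twist}, \eqref{eq:ell} and the inequality $\deg N\leqslant b$, it has size at most $cUD$ and degree at most $B_0$ in $(W,Z)$.

Put $\mathbf{w}=(w_{l,j})$ and $\mathbf{z}=(G_{z_i}^{(j)}(T))_{i\in I,\,1\leqslant j<r}$. These tuples are bounded, by Lemma \ref{lem:growth}. By \eqref{eq:relation},
$$\Theta(E)(x,\mathbf{w},\mathbf{z})=N^{B_0}E_x^{(\ell)}(T).$$
If $E\neq0$, this number has valuation at most $3q^\ell m$ by Lemma \ref{lem:special}. Replacing $x$ by $x'$ changes it by an element of valuation at least $\omega m-cbUD$, which exceeds $3q^\ell m$ by \eqref{eq:param} and \eqref{eq:ell}. Hence the $\F_q$-linear map
$$\cE\longrightarrow\C,\qquad E\longmapsto\Theta(E)(x',\mathbf{w},\mathbf{z})$$
is injective.

We now bound the dimension of its image. Each $w_{l,j}$ with $(l,j)\notin\cW$ is a root of a fixed nonzero polynomial over the ring $A[w_{l',j'}:(l',j')\in\cW]$. Divide $\Theta(E)$ by these polynomials as in Lemma \ref{lem:division}. Since its degree in $W$ is at most $B_0$, this increases the degrees in $T$ and $W$ by at most $cD$. Then apply Lemma \ref{lem:division} itself, with the same integer $B\leqslant cUD$ for all $E$. We find that, after multiplication by a nonzero number independent of $E$, the image is contained in the $\F_q$-span of the values of the monomials whose exponents are bounded as follows:
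\begin{itemize}
\item by $cb\delta UD$ for $T$;
\item by $c\delta UD$ for each of the $s$ variables $X_i$ with $i\in S$;
\item by $\delta-1$ for each of the other $X_i$;
\item by $cD$ for each $W_{l,j}$ with $(l,j)\in\cW$, and by $c$ for each of the other $W_{l,j}$;
\item by $cD$ for each of the $(r-1)(s+1)$ remaining variables $Z_{i,j}$.
\end{itemize}
Comparing the number of these monomials with \eqref{eq:dimE}, we get
$$U\,b\,D^{\,s+1+|\cW|+r(s+1)}\leqslant c\,b\,(\delta UD)^{s+1}\,\delta^k\,D^{|\cW|+(r-1)(s+1)}.$$
This simplifies to $D^{s+1}\leqslant c\,\delta^{k+s+1}U^s$. Since $U\leqslant c\delta D$ and $s\leqslant k-1$, it follows that
$$D\leqslant c\,\delta^{k+2s+1}\leqslant c\,\delta^{3k-1}<\delta^{3k}.$$
This contradicts the definition of $D$.
\end{proof}

\begin{cor}\label{cor:equal}
We have $x''=x$.
\end{cor}

\begin{proof}
We only have to consider an index $i\leqslant g$ with $i\notin S$. By Proposition \ref{prop:dependent}, there is a nontrivial relation
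$$f(x_i')=\sum_{l\in S}f_l(x_l'),\qquad f,f_l\in\cO.$$
Here $f\neq0$, since the entries of $x_S'$ are algebraically independent over $\bar F$. By Proposition \ref{prop:generic}(ii) and (iv), we obtain $f(x_i'')=\sum_{l\in S}f_l(x_l)$, which is a torsion point. As $f$ has finite kernel, $x_i''$ is a torsion point too.

Thus $y=x_i''-x_i$ is a torsion point in the field $L=K(\xi,x_i'')$. Since $x_i''$ is a root of $Q_i(x_S,X_i)$, we have $[L:K]\leqslant\delta q^{rgb}$.

Suppose that $y\neq0$. Then $y=\exp(z)$ with $z\neq0$ and $v(z)=v(y)\geqslant\omega m$. For every nonzero $u\in A$ of degree at most $\omega m-c_0$, we have $v(uz)\geqslant c_0$, and so $\phi_u(y)=\exp(uz)\neq0$. Hence $L$ contains at least $q^{\omega m-c_0}$ torsion points. Proposition \ref{prop:breuer} now gives $\omega m\leqslant c(b+\delta)$, contrary to \eqref{eq:param}.
\end{proof}

\subsection{Proof of the main theorem}

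\begin{proof}
Suppose that $P(x)=P(\xi,\gamma)\neq0$. By Corollary \ref{cor:equal} and Proposition \ref{prop:generic}(iv), we have $P(x')\neq0$. The polynomial $P$ has size at most $\Delta\leqslant\delta$, so Lemma \ref{lem:liouville} gives $v(P(x'))\leqslant2m$. By \eqref{eq:basic} and Proposition \ref{prop:generic}(i),
$$v(P(x)-P(x'))\geqslant\omega m-cb\delta>2m.$$
Therefore
$$-\log_q|P(\xi,\gamma)|=v(P(x'))\leqslant2m_0=2\,b\,\Delta^{(2g+4)\nu^{g+1}}.$$
Since $\Delta=\max\{d,\lceil\log_2b\rceil,\Delta_0\}$, and $\nu$ and $\Delta_0$ depend only on $\phi$, $g$ and $\gamma$, this is the required bound.
\end{proof}

\subsection{Averages over finite groups of torsion points}

The closure $\cJ$ of $\phi_{\tor}$ in $K_\infty$ is a compact group. Let $\mu$ be the Haar probability measure on $\cJ^g$. The \textbf{Mahler measure} of a nonzero $P\in\bar F[X_1,\dots,X_g]$ is
$$M(P)=\int_{\cJ^g}\log_q|P|\,d\mu.$$
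We call a subgroup $\cG\subseteq\cJ^g$ \textbf{$\varepsilon$-dense} if every point of $\cJ^g$ lies within distance $\varepsilon$ of $\cG$ in the maximum norm.

\begin{cor}\label{cor:average}
Let $0\neq P\in\bar F[X_1,\dots,X_g]$. Then $M(P)$ is finite, and there are constants $C,\eta>0$, depending only on $\phi$, $g$ and $P$, with the following property. If $n=\deg N\geqslant3$, $0<\varepsilon\leqslant1$, and $\cG\subseteq\phi[N]^g$ is an $\varepsilon$-dense subgroup, then
$$\Big|\,\frac1{\#\cG}\sum_{\substack{\xi\in\cG\\P(\xi)\neq0}}\log_q|P(\xi)|-M(P)\Big|\leqslant C\,\varepsilon^\eta\,n(\log n)^C.$$
\end{cor}

\begin{proof}
Implied constants depend only on $\phi$, $g$ and $P$. The exponential maps a neighbourhood of $0$ in $F_\infty\lambda_1$ isometrically into $\cJ$. Hence a disc of radius $\rho$ meets $\cJ$ in a set of Haar measure $O(\rho)$.

We claim that there is $\eta>0$ with
\begin{equation}\label{eq:volume}
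\mu\{|P|\leqslant\rho\}=O(\rho^{2\eta})\qquad\text{for all }\rho>0.
\end{equation}
We use induction on the number of variables, the case of a constant being clear. Let $P$ have degree $d\geqslant1$ in its last variable. If $|P|\leqslant\rho$ at a point, then either the leading coefficient has absolute value at most $\rho^{1/2}$ there, or the last coordinate lies within $\rho^{1/(2d)}$ of one of the $d$ roots. So \eqref{eq:volume} follows from Fubini's theorem. In particular $M(P)$ is finite.

Let $\rho$ be $\varepsilon$ times a Lipschitz constant $\geqslant 1$ for $P$ on $\cJ^g$, and put $\psi=\log_q\max\{|P|,\rho\}$. Let $\cJ_\varepsilon\subseteq\cJ^g$ be the open subgroup of points of norm at most $\varepsilon$. Both $\psi$ and the indicator function of $\{|P|\leqslant\rho\}$ are constant on the cosets of $\cJ_\varepsilon$. Since $\cG$ surjects onto $\cJ^g/\cJ_\varepsilon$, their averages over $\cG$ equal their integrals.

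By \eqref{eq:volume}, we have $\int\psi\,d\mu=M(P)+O(\rho^{2\eta})$, and the proportion of $\xi\in\cG$ with $|P(\xi)|\leqslant\rho$ is $O(\rho^{2\eta})$. Only these $\xi$ contribute differently to the sum in the statement and to the sum of $\psi$ over $\cG$. By the main theorem, each of them changes the sum by $O(|\log\rho|+n(\log n)^C)$. The corollary follows.
\end{proof}

Thus the averages converge to $M(P)$ as $\deg N\to\infty$, provided that $\varepsilon\leqslant(\deg N)^{-2/\eta}$. For $\cG=\phi[N]^g$ we may take $\varepsilon=O(|N|^{-1})$, and the error is then bounded by a negative power of $|N|$.

\end{document}
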